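# The extremal theorem for minimally globally rigid graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum number of edges of a minimally globally rigid graph on $n$ vertices in $\mathbb R^d$, for all $d$ and all $n\ge d+2$. For $n\ge\binom{d+2}2+2$ the unique extremal graph is $K_{d+1,n-d-1}$. For $d\ge2$, the largest possible minimum degree is $2d-1$. We also prove the conjecture of Garamvölgyi, Jackson and Jordán that large stress-independent graphs have at most $(d+1)n-(d+1)^2$ edges.

## 1. Introduction

A graph is *globally $d$-rigid* if the edge lengths of a generic placement of its vertices in $\mathbb R^d$ determine the placement up to congruence. It is *minimally* globally $d$-rigid if deleting any edge destroys this property. Let $\mathcal R_d$ be the generic rigidity matroid and $r$ its rank function. Throughout, $G=(V,E)$ is a simple graph, $n=|V|$, and
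$$D=d+1,\qquad c=\binom{d+1}2,\qquad N=\binom{d+2}2=c+D .$$

### Previous results

Let $G$ be minimally globally $d$-rigid with $n\ge d+2$.

- Garamvölgyi and Jordán [7] proved that $|E|\le Dn-N$, with equality only for $K_{d+2}$. They observed that $K_{D,n-D}$, which has $Dn-D^2$ edges, is an example for $n\ge N+1$. They deduced that the minimum degree is at most $2d+1$, gave examples with minimum degree $d+2$ for $d\ge 3$, and asked for the best bound.
- Garamvölgyi [5] extended the edge bound to subgraphs. His results give $|E(H)|\le r(H)+|V(H)|-D$ for subgraphs $H$ on at least $d+2$ vertices.
- Garamvölgyi, Jackson and Jordán [6] proved that $G$ is $\mathcal R_{d+1}$-independent. They conjectured that $|E|\le Dn-D^2$ for large $n$, even in the wider class of *$d$-stress-independent* graphs (defined in Section 6), and verified this for $d\le2$.

To my knowledge, for $d\ge 3$ the edge and degree bounds of [7] had not been improved.

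### New results

**Theorem 1.** Let $G$ be minimally globally $d$-rigid with $n\ge d+2$.

(a) If $n\le N+1$, then $|E|=dn-c+1$.

(b) If $n\ge N+2$, then $|E|\le(d+1)n-(d+1)^2$, with equality if and only if $G=K_{d+1,n-d-1}$.

(c) Every subgraph $H$ of $G$ satisfies $|E(H)|\le r(H)+\max\{1,|V(H)|-N\}$.

For every $n\ge d+2$, the maximum number of edges is exactly
$$\max\left\{dn-\binom{d+1}2+1,\ (d+1)n-(d+1)^2\right\}.$$

**Theorem 2.** For $d\ge2$, every minimally globally $d$-rigid graph has a vertex of degree at most $2d-1$. This is best possible for every $d\ge2$.

Both upper bounds follow from a structure theorem. Call a nonempty set $X\subset V$ an *ear* if exactly $d|X|+1$ edges meet $X$ and $G-X$ is a minimally globally $d$-rigid graph on at least $d+2$ vertices.

**Theorem 3.** Let $G$ be minimally globally $d$-rigid with $n\ge d+2$, and put $s=|E|-(dn-c)$. Either $s=1$ and $G$ is an $\mathcal R_d$-circuit, or $G$ has at least $s+c$ pairwise disjoint ears with no edges between them.

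By repeatedly deleting ears, we see that every globally $d$-rigid graph on at least $d+2$ vertices contains a globally $d$-rigid $\mathcal R_d$-circuit.

We then prove the conjecture of [6] for all stress-independent graphs, with a threshold of optimal order.

**Theorem 4.** A $d$-stress-independent graph on $n\ge3(d+1)^3$ vertices has at most $(d+1)n-(d+1)^2$ edges, with equality only for $K_{d+1,n-d-1}$. For $d\ge3$, the inequality can fail when $n=\lfloor (d+1)/4\rfloor\binom{d+2}2$.

**Theorem 5.** Every minimally $\mathcal R_d$-connected graph is $d$-stress-independent.

Theorem 5 was obtained in [6] conditionally on a conjecture from [5]. Minimally redundantly $d$-rigid graphs are already known to be stress-independent [5, 6], so Theorem 4 applies to both classes. Jordán conjectured the bound $Dn-D^2$ for minimally $\mathcal R_d$-connected graphs with $n\ge N+1$ (see [6]). We obtain it for $n\ge3D^3$, and do not settle the remaining range for that class.

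## 2. Preliminaries

Fix a generic $p:V\to\mathbb R^d$. We identify a map $a:V\to\mathbb R^d$ with its coordinate functions $(a^1,\dots,a^d)\in(\mathbb R^V)^d$. Let $\mathrm{Aff}\subseteq\mathbb R^V$ be the span of $1,p^1,\dots,p^d$.

For $A\subseteq E$, the rigidity matrix $R_A=R_A(p):(\mathbb R^V)^d\to\mathbb R^A$ is given by
$$(R_Aa)_{uv}=\langle p_u-p_v,\,a_u-a_v\rangle .$$
Its rank is $r(A)$. The space of *stresses* is $S(A)=(\operatorname{im}R_A)^\perp$. We extend stresses by zero to all of $E$. The *stress matrix* $\Omega$ of $\omega$ is the symmetric matrix with
$$f^T\Omega g=\sum_{uv}\omega_{uv}(f_u-f_v)(g_u-g_v).$$

The *shared stress kernel* of Gortler, Healy and Thurston [8] is
$$K(A)=\bigcap_{\omega\in S(A)}\ker\Omega .$$
It contains every function that is an affine function of $p$ on each component of $(V,A)$. Put $L(A)=R_A(K(A)^d)$; this space is closely related to the contact loci studied in [5, 8]. Define
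$$s(A)=\dim S(A),\qquad \rho(A)=n-\dim K(A),\qquad \ell(A)=\dim L(A).$$
These numbers do not depend on the generic $p$ and are unaffected by isolated vertices.

We use the following facts for $n\ge d+2$.

**(F1)** (Hendrickson [9].) A globally $d$-rigid graph is $D$-connected and redundantly rigid, so $r(E)=r(E-e)=dn-c$ for all $e\in E$.

**(F2)** (Connelly [2]; Gortler, Healy and Thurston [8], including their Theorem 4.4.) The following are equivalent: $G$ is globally $d$-rigid; some stress matrix has kernel $\mathrm{Aff}$; $K(E)=\mathrm{Aff}$.

**(F3)** (See [7, Section 3].) $K_{D,n-D}$ is minimally globally $d$-rigid for $n\ge N+1$.

An edge is a *bridge* of $A$ if all stresses in $S(A)$ vanish on it. Thus bridges, and likewise circuits, always refer to $\mathcal R_d$. In a bridgeless edge set, every non-isolated vertex has degree at least $d+1$.

Two non-bridges $e,e'$ of $E$ are in the same *series class* if the functionals $\omega\mapsto\omega_e$ and $\omega\mapsto\omega_{e'}$ on $S(E)$ are proportional. For each class $F$, let $\omega_F$ denote the value of $\omega$ on a fixed edge of $F$. The following are immediate.

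**(S1)** For $e\in F$, the space $S(E-e)=S(E-F)$ is the hyperplane $\omega_F=0$ of $S(E)$.

**(S2)** If $E$ is bridgeless, then so is $E-F$.

**(S3)** Every bridgeless subset of $E$ is a union of series classes of $E$.

Finally, since $c+N=D^2$,
$$Dn-D^2=(dn-c)+(n-N).\tag{1}$$

## 3. A counting identity and its equality case

The case $\chi=0$ of the next lemma is an infinitesimal form of Connelly's theorem [2] that a framework equivalent to a generic one satisfies all its stresses.

**Lemma 6.** If $\chi=R_Aa$ has rational entries, then $a\in K(A)^d$. In particular $\ker R_A\subseteq K(A)^d$, and
$$r(A)=d\rho(A)+\ell(A),\qquad |A|=d\rho(A)+s(A)+\ell(A).\tag{2}$$

*Proof.* The augmented matrix $(R_A(p)\mid\chi)$ has rank $r(A)$. Since $p$ is generic and $\chi$ is rational, the matrix $(R_A(p')\mid\chi)$ has rank at most $r(A)$ for every $p'$. For $p'$ near $p$, the matrix $R_A(p')$ has rank $r(A)$, so $\chi\in\operatorname{im}R_A(p')$.

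Take $\omega\in S(A)$ and $b\in(\mathbb R^V)^d$. As the rank is locally constant, there are stresses $\omega(t)$ of $A$ at $p+tb$ with $\omega(t)\to\omega$ as $t\to0$. For small $t$ they are orthogonal to $\chi$, so
$$0=\langle\omega(t),R_A(p+tb)a\rangle=t\,\langle\omega(t),R_A(b)a\rangle .$$
Divide by $t$ and let $t\to0$. This gives $\sum_i(b^i)^T\Omega a^i=0$. Since $b$ is arbitrary, $\Omega a^i=0$ for all $i$.

Consequently $\ell(A)=d\dim K(A)-\dim\ker R_A=r(A)-d\rho(A)$. Also $|A|=r(A)+s(A)$. ∎

Part (a) below is Connelly's lemma on conics at infinity [2]. Part (b) extends it by the same kind of induction.

**Lemma 7.** Let $H$ have minimum degree at least $d+1$, let $p$ be generic, and write $x_{uv}=p_u-p_v$ for its edge vectors.

(a) No nonzero quadratic form vanishes on all edge vectors.

(b) Let $Q:\mathbb R^d\to\mathbb R^d$ be a map whose coordinates are quadratic forms. If $Q(x_{uv})$ is a multiple of $x_{uv}$ for every edge, then $Q(x)=\lambda(x)x$ for a linear form $\lambda$.

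*Proof.* The conditions $Q(x_{uv})=0$ in (a) and $Q(x_{uv})\wedge x_{uv}=0$ in (b) are linear systems in $Q$. Their coefficients are polynomials in $p$ over $\mathbb Q$, and the claimed solutions are solutions for every $p$. So it suffices to find one $p$ for which there are no others.

We use induction on $d$, the case $d=1$ being trivial. For $d\ge2$, put one vertex $v$ at $(0,\dots,0,1)$ and place $H-v$ generically in the hyperplane $\Pi=\{x_d=0\}$. The induction hypothesis applies to $H-v$. The edges at $v$ supply vectors $y_0,\dots,y_d$ with last coordinate $1$, any $d$ of which are linearly independent.

(a) By induction the form vanishes on $\Pi$, so it equals $x_d\mu(x)$ with $\mu$ linear. Since $\mu(y_i)=0$ for all $i$, we get $\mu=0$.

(b) The last coordinate of $Q$ vanishes on the edge vectors of $H-v$, and hence on $\Pi$ by (a). By induction, $Q(x)=\lambda(x)x$ on $\Pi$ for some linear form $\lambda$. Thus $Q(x)-\lambda(x)x=x_dTx$ for a linear map $T$. All of $y_0,\dots,y_d$ are eigenvectors of $T$. Since any $d$ of them are independent, $T$ is scalar. ∎

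**Lemma 8.** If $A$ is nonempty and bridgeless, then $\ell(A)\ge c$. If $\ell(A)=c$, then the graph formed by $A$ and its endvertices is globally $d$-rigid.

*Proof.* Discard isolated vertices. The minimum degree is then at least $d+1$. The space $L(A)$ contains
$$R_A(\mathrm{Aff}^d)=\{(Q(x_{uv}))_{uv\in A}: Q\text{ a quadratic form}\},$$
which has dimension $c$ by Lemma 7(a).

Suppose the two spaces are equal, and let $q\in K(A)$. Apply $R_A$ to the $d$ vectors $(0,\dots,0,q,0,\dots,0)$. We obtain a quadratic map $Q$ with
$$Q(x_{uv})=(q_u-q_v)\,x_{uv}\qquad(uv\in A).$$
By Lemma 7(b), there is a linear form $\lambda$ with
$$q_u-q_v=\lambda(x_{uv})\qquad(uv\in A).\tag{3}$$

If the graph were disconnected, we could take $q=p^1$ on one component and $q=0$ elsewhere. The edge vectors of each component span $\mathbb R^d$, so (3) would give both $\lambda(x)=x_1$ and $\lambda=0$. Hence the graph is connected. Now (3) shows that every $q\in K(A)$ lies in $\mathrm{Aff}$, and (F2) applies. ∎

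## 4. The structure theorem and the upper bounds

### Proof of Theorem 3

By (F1), $E$ is bridgeless and $s=s(E)\ge1$. If $s=1$, then $E$ is a circuit, so assume $s\ge2$. By (F2) and (2),
$$\rho(E)=n-D,\qquad \ell(E)=dn-c-d(n-D)=c .$$
For a series class $F$, put
$$U_F=K(E-F)/\mathrm{Aff},\qquad k_F=\dim U_F=\rho(E)-\rho(E-F).$$
Minimality, (S1) and (F2) give $k_F\ge1$.

**Step 1: $\sum_Fk_F\le n-D$.** Stress matrices induce bilinear forms on $U=\mathbb R^V/\mathrm{Aff}$, which we view as maps $U\to U^*$. By (F2), a general $\omega^0\in S(E)$ induces an invertible map $\Omega_0$ and is nonzero on every edge. The functionals $\omega_F$ are pairwise non-proportional, so we can choose $\omega^1\in S(E)$ for which the numbers $\theta_F=\omega^1_F/\omega^0_F$ are distinct.

The stress $\omega^1-\theta_F\omega^0$ lies in $S(E-F)$, so it annihilates $U_F$. Thus $U_F$ lies in the $\theta_F$-eigenspace of $\Omega_0^{-1}\Omega_1$. Distinct eigenspaces are independent, which proves the inequality.

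**Step 2: many classes are tight.** Since $s\ge2$, the set $E-F$ is nonempty, and it is bridgeless by (S2). Subtracting (2) for $E-F$ from (2) for $E$ and using Lemma 8 gives
$$|F|=dk_F+1-\bigl(\ell(E-F)-c\bigr)\le dk_F+1 .$$
Call $F$ *tight* if equality holds, and let $t$ be the number of tight classes. The other classes have $|F|\le dk_F$. Therefore
$$d(n-D)+s+c=|E|=\sum_F|F|\le d\sum_Fk_F+t\le d(n-D)+t,$$
and so $t\ge s+c$.

**Step 3: tight classes give ears.** Let $F$ be tight, and let $X$ be the set of isolated vertices of $(V,E-F)$. By Lemma 8, the graph $G'=(V-X,E-F)$ is globally $d$-rigid. It has at least $d+2$ vertices, so $\rho(E-F)=n-|X|-D$. Hence $|X|=k_F\ge1$ and $|F|=d|X|+1\ge2$.

Suppose some $e\in F$ had both ends outside $X$. Since $G'$ is rigid, $G'+e$ would carry a stress that is nonzero on $e$ and zero on $F-e$. This is impossible in a series class. So $F$ is exactly the set of edges meeting $X$, and $G'=G-X$.

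If $G'-e$ were globally $d$-rigid for an edge $e$ of $G'$, then the edge lengths of $G-e$ would determine the length of $e$. This would make $G-e$ globally $d$-rigid. So $G'$ is minimal and $X$ is an ear.

Distinct series classes are disjoint. The corresponding ears are therefore disjoint, and no edge joins two of them. ∎

### Proof of the bounds in Theorem 1

Suppose $s\ge2$, and let $X_1,\dots,X_t$ be the ears just constructed. By $D$-connectivity, $X_1$ has at least $D$ neighbours outside itself, and none of them lies in any $X_i$. Hence
$$n\ \ge\ D+\sum_i|X_i|\ \ge\ D+t\ \ge\ s+N.\tag{4}$$
Thus in all cases $s\le\max\{1,n-N\}$. Together with (1), this proves (a) and the inequality in (b).

If equality holds in (b), then $s=n-N\ge2$ and (4) is tight throughout. So there are $n-D$ pairwise nonadjacent singleton ears, each of degree $D$. Each is adjacent to all of the other $D$ vertices. This accounts for all $D(n-D)$ edges, so $G=K_{D,n-D}$.

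For (c), we must show that $|V(H)|\ge s(H)+N$ whenever $s(H)\ge2$. We may delete the bridges and isolated vertices of $H$. We may also take $G$ to have the fewest vertices among the minimally globally $d$-rigid graphs containing $H$. Then $s\ge s(H)\ge2$.

Let $F_i$ be the series class of edges meeting $X_i$. If $F_i$ missed $E(H)$, then $H\subseteq G-X_i$, contrary to the choice of $G$. By (S3), $F_i\subseteq E(H)$ for every $i$. So $V(H)$ contains all the $X_i$ and their neighbours, and
$$|V(H)|\ge D+t\ge s(H)+N.\qquad∎$$

### Proof of the bound in Theorem 2

We may assume $n\ge d+2$. If $s=1$, then $2|E|=2dn-2c+2<2dn$, since $c\ge3$. Otherwise take an ear $X$. At least $d+1$ of the $d|X|+1$ edges meeting $X$ leave it, so
$$\sum_{v\in X}\deg v\le2(d|X|+1)-(d+1)<2d|X|.$$
In both cases some vertex has degree at most $2d-1$. ∎

## 5. Sharpness in Theorems 1 and 2

A *vertex split* at $w$ starts from a partition of its neighbourhood into sets $W_0,W_1,W_2$, with $|W_0|=d-1$ and $W_1,W_2\neq\emptyset$. It replaces $w$ by adjacent vertices $w_1,w_2$ and joins $w_i$ to $W_0\cup W_i$.

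Vertex splits preserve global $d$-rigidity (Cruickshank [3, Theorem 1.2], following earlier work of Jordán and Tanigawa [10] and of Cruickshank, Jackson and Tanigawa [4]). The case $|W_1|=1$ is the classical edge split [2], and only that case is needed for Theorem 1.

A split adds one vertex and $d$ edges. So a graph obtained from $K_{d+2}$ by splits is globally $d$-rigid with $dn-c+1$ edges, and it is minimal by (F1). Such graphs exist for every $n\ge d+2$. Together with (F3), this completes the proof of Theorem 1.

Now let $d\ge2$. For $m\ge d+1$, let $J_m$ have vertices $h,v_1,\dots,v_m$ and the following edges: all $hv_i$, all $v_iv_j$ with $1\le j-i\le d-1$, and $v_1v_m$. Then $J_{d+1}=K_{d+2}$. Moreover, $J_{m+1}$ arises from $J_m$ by splitting $v_m$ with $W_1=\{v_1\}$ and $W_2=\{v_{m-d+1}\}$.

Take $m$ large. Let $T_1$ consist of the first $d-1$ vertices $v_i$, and $T_2$ of the last $d-1$. These vertices have degree at least $d+1$, and all other $v_i$ have degree $2d-1$.

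Split the hub $h$ a total of $d-2$ times with $W_0=T_1$, and then $d-2$ times with $W_0=T_2$. Each time, let $W_1$ consist of $d-1$ neighbours of the hub outside $T_1\cup T_2$, and regard $w_2$ as the new hub. The hub stays adjacent to $T_1\cup T_2$. Each split creates a vertex $w_1$ of degree $2d-1$, raises the degrees in $W_0$ by one, and lowers the degree of the hub by $d-2$. It changes no other degree.

For large $m$, the resulting graph has minimum degree $2d-1$. This completes the proof of Theorem 2. ∎

## 6. Stress-independent graphs

In our notation, $G$ is *$d$-stress-independent* [6] if $K(E-e)\ne K(E)$ for every non-bridge $e$. Put $\gamma(A)=\rho(A)-s(A)$, so that (2) reads
$$|A|=Ds(A)+d\gamma(A)+\ell(A).\tag{5}$$
The next observation underlies the sparsity bounds of [5, 6].

**Lemma 9.** If $G$ is $d$-stress-independent, then $0\le\gamma(A)\le\gamma(E)$ for all $A\subseteq E$.

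*Proof.* Since $\gamma(\emptyset)=0$, it suffices to show that $\gamma(A+e)\ge\gamma(A)$ for $e\in E-A$. If $e$ is a bridge of $A+e$, nothing changes. Otherwise $s$ increases by one, and $S(E)=S(E-e)+S(A+e)$. Hence $K(E)=K(E-e)\cap K(A+e)$. If $K(A+e)=K(A)$, this would give $K(E)=K(E-e)$. So $\rho$ increases by at least one. ∎

### Proof of Theorem 4

Suppose $n\ge3D^3$ and $|E|\ge Dn-D^2$. Write $s,\rho,\ell,\gamma$ for the values at $E$, and put $\kappa=n-D-\rho\ge0$. Since $r(E)\le dn-c$, equation (1) gives $s\ge n-N$. Together with (2), this yields
$$\kappa+\gamma\le c,\qquad \ell\le c+d\kappa.\tag{6}$$

If $\kappa=0$, then $G$ is minimally globally $d$-rigid by (F1) and (F2), and Theorem 1 gives $G=K_{D,n-D}$. So assume $\kappa\ge1$, whence $\gamma<c$. We shall derive the contradiction $n<3D^3$.

**Step 1: a vector for each series class.** Let $U=(\mathbb R^V/K(E))\otimes\mathbb C$, which has dimension $\rho$. Each $\omega\in S(E)$ induces a symmetric bilinear form $[\cdot,\cdot]_\omega$ on $U$. No nonzero vector lies in the radical of all these forms.

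For each series class $F$, the subspace $U_F=(K(E-F)/K(E))\otimes\mathbb C$ is nonzero. For $q\in U_F$, (S1) gives
$$[q,\cdot]_\omega=\omega_F\,f_q\qquad(\omega\in S(E)),$$
where $q\mapsto f_q\in U^*$ is linear and injective.

Choose a nonzero $q_F\in U_F$, with $f_{q_F}(q_F)=0$ if possible, and write $f_F=f_{q_F}$. Call $F$ *regular* if $f_F(q_F)\neq0$. A complex quadratic form in two or more variables has a nontrivial zero, so regular classes have $\dim U_F=1$.

For $F\ne F'$, symmetry gives $\omega_Ff_F(q_{F'})=\omega_{F'}f_{F'}(q_F)$ for all $\omega$. The two functionals are not proportional, so
$$f_F(q_{F'})=0\qquad(F\neq F').\tag{7}$$

We need two facts about linear relations among the $q_F$.

(i) A regular $q_F$ occurs in no such relation. This follows by applying $f_F$.

(ii) If some functionals $\omega_F$ are independent, then so are the corresponding $q_F$. Indeed, $\sum a_Fq_F=0$ implies $\sum a_F\omega_Ff_F=0$ for every $\omega$.

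Let $A$ be a union of $j$ regular classes. The functionals of the remaining classes span a space of dimension $s-s(A)$. By (i) and (ii), $j+s-s(A)\le\rho$. That is,
$$s(A)\ge j-\gamma.\tag{8}$$

**Step 2: the number $m$ of regular classes is at most $\ell+\gamma$.** For regular $F$, equation (2) gives $|F|=D+\ell-\ell(E-F)$. Restriction of coordinates maps $L(E)$ into $L(E-F)$. So if $|F|>D$, then $L(E)$ contains a nonzero vector supported on $F$. The classes are disjoint, so this happens for at most $\ell$ of them.

Suppose more than $\gamma$ regular classes have size at most $D$. By (8), their union contains a circuit $C$. By (S3), $C$ is a union of some number $j$ of these classes. By (7), the form induced by a nonzero stress of $C$ is diagonal and nondegenerate on the corresponding vectors $q_F$. Hence $\rho(C)\ge j$. Now (2) and Lemma 8 give
$$D\rho(C)\ge Dj\ge|C|\ge d\rho(C)+s(C)+c.$$
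So $\gamma(C)\ge c>\gamma$, contradicting Lemma 9.

**Step 3: the remaining edges.** Let $A$ be the union of all regular classes, and let $B=E-A$. Then $s(B)\ge s-m$, so (8) gives $s(A)+s(B)\ge s-\gamma$. By (5) and Lemma 9,
$$Ds+d\gamma+\ell=|A|+|B|\ge D(s-\gamma)+\ell(B).$$
Therefore
$$\ell(B)\le\ell+(2d+1)\gamma.\tag{9}$$

Let $\beta$ be the number of components of the graph formed by $B$ and its endvertices. Partition its vertex set into $V_0$ and $V_1$, where $v\in V_0$ if and only if $\Omega_{vv}=0$ for all $\omega\in S(B)$.

For $v\in V_0$, let $\chi_v\in\mathbb R^B$ be the indicator vector of the edges at $v$. It is orthogonal to $S(B)$, so it lies in $\operatorname{im}R_B$. By Lemma 6, it lies in $L(B)$. In a relation $\sum a_v\chi_v=0$, with $a=0$ on $V_1$, we have $a_u=-a_v$ on each edge. So the relations form a space of dimension at most $\beta$, and
$$|V_0|\le\ell(B)+\beta.\tag{10}$$

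Next choose $\omega\in S(B)$ with $\Omega_{vv}\ne0$ for all $v\in V_1$. It vanishes on the regular classes, so $[q_F,q_{F'}]_\omega=0$ for all $F,F'$. By (ii), the $q_F$ span a space of dimension at least $s$. Thus the bilinear form $\Omega$ vanishes identically on a subspace $Y\subseteq\mathbb C^V$ of codimension at most $\gamma$.

If $I\subseteq V_1$ is a set of pairwise nonadjacent vertices, then $\Omega$ is diagonal and nondegenerate on $\mathbb C^I$. Hence
$$|I|-\gamma\le\dim(Y\cap\mathbb C^I)\le|I|/2,$$
so $|I|\le2\gamma$. By Lemma 9, a subgraph $H$ of $G$ has at most $r(H)+\rho(H)<D|V(H)|$ edges. So every subgraph has a vertex of degree less than $2D$, and $G$ is $2D$-colourable. It follows that
$$|V_1|\le4D\gamma.\tag{11}$$

**Step 4: conclusion.** The space $K(B)$ contains the functions that are constant on each component. By Lemma 9, (10) and (11),
$$s(B)\le\rho(B)\le|V_0|+|V_1|-\beta\le\ell(B)+4D\gamma.$$
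With Step 2 and (9), this gives $s\le m+s(B)\le2\ell+6D\gamma$. By (6),
$$n=D+\kappa+\gamma+s\le D+2c+(6D+1)(\kappa+\gamma)\le D+(6D+3)c<3D^3 .$$
This is the required contradiction.

**The lower bound on the threshold.** Let $d\ge3$ and consider $K_{d+2,\,c-1}$, which has $N$ vertices. By Bolker and Roth [1], its generic stresses are the vectors $\omega_{xy}=\alpha_x\eta_y$. Here $\alpha$ is the affine dependence of the side of size $d+2$, which is unique up to scale and nowhere zero, and $\eta$ is any affine dependence of the other side. The stress space therefore has dimension $c-1-D=N-2d-3\geq 1$.

A stress vanishing on $xy$ vanishes on all edges at $y$. So the indicator function of $y$ lies in $K(E-xy)$ but not in $K(E)$. Thus the graph is stress-independent.

Take $j=\lfloor D/4\rfloor$ disjoint copies, so that $n=jN$. Add edges, each raising the rank, until the rank is $dn-c$. The stress space is unchanged, so the graph remains stress-independent. It has
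$$s=n-j(2d+3)>n-N.$$
By (1), it has more than $Dn-D^2$ edges. ∎

## 7. Minimally $\mathcal R_d$-connected graphs

A graph without isolated vertices is *$\mathcal R_d$-connected* if there is no partition of $E$ into nonempty sets $E_1,E_2$ with $S(E)=S(E_1)\oplus S(E_2)$. It is *minimally* so if $|E|\ge 2$ and no $G-e$ is $\mathcal R_d$-connected.

**Lemma 10.** Let $e=uv$ be a non-bridge with $K(E-e)=K(E)$. Suppose that $E-e=E_1\sqcup E_2$ and $S(E-e)=S(E_1)\oplus S(E_2)$. Then $E_1+e$ or $E_2+e$ carries a stress that is nonzero on $e$.

*Proof.* We first show that, for every generic $p$, every $\omega\in S(E)$ and every $g\in\mathrm{Aff}$,
$$\sum_{xy\in E_1}\omega_{xy}\,(g_x+g_y-g_u-g_v)\,|p_x-p_y|^2=0.\tag{12}$$

The vector equal to $|p_x-p_y|^2$ on $E_1$ and to $0$ on $E_2$ is orthogonal to $S(E-e)$. So it equals $R_{E-e}a$ for some $a$. Then $a-p\in\ker R_{E_1}$ and $a\in\ker R_{E_2}$. By Lemma 6, each $a^i$ lies in $K(E_1)\cap K(E_2)=K(E-e)=K(E)$.

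Write $\Delta f=f_x-f_y$. For any functions $f,g,h$ on $V$,
$$(g_x+g_y)\,\Delta f\,\Delta h=\Delta(gf)\,\Delta h+\Delta(gh)\,\Delta f-\Delta(fh)\,\Delta g .$$
If $f,g,h\in\ker\Omega$, the $\omega$-weighted sum of the right side over all edges is zero. Taking $f=p^i$ and $h=a^i$ and summing over $i$ gives
$$\sum_{xy\in E}\omega_{xy}(g_x+g_y)(R_Ea)_{xy}=0.$$
Replacing $g$ by $g-(g_u+g_v)/2$ removes the term of $e$ and proves (12).

Now fix $p$ and a stress $\omega$ with $\omega_e\ne0$. We use the classical projective invariance of stresses. For $z\in\mathbb Q^d$, put $\tau_x=1+\langle z,p_x\rangle$ and $p'_x=p_x/\tau_x$. This transformation is birational over $\mathbb Q$, so $p'$ is generic. The vector $\omega'_{xy}=\tau_x\tau_y\omega_{xy}$ is a stress at $p'$, because $\sum_y\omega_{xy}(\tau_yp_x-\tau_xp_y)=0$. The function $1/\tau=1-\langle z,p'\rangle$ is affine in $p'$. So (12) gives
$$\sum_{xy\in E_1}\omega_{xy}\Bigl(\frac1{\tau_x}+\frac1{\tau_y}-\frac1{\tau_u}-\frac1{\tau_v}\Bigr)\frac{|\tau_yp_x-\tau_xp_y|^2}{\tau_x\tau_y}=0 .$$
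This holds for all rational $z$, so it is an identity of rational functions of $z$.

Fix $w\notin\{u,v\}$. Multiply the identity by $\tau_w^2$ and restrict to the hyperplane $\tau_w=0$, on which no other $\tau_y$ vanishes identically. We obtain
$$|p_w|^2\sum_{y:\,wy\in E_1}\omega_{wy}\tau_y=0 .$$
On this hyperplane $\tau_y=\langle z,p_y-p_w\rangle$, and its points span $\mathbb R^d$ linearly. Hence $\omega|_{E_1}$ is in equilibrium at every $w\notin\{u,v\}$.

Let $\Omega_1$ be the matrix of $\omega|_{E_1}$, and let $P$ be the matrix with rows $p_x^T$. The rows of $\Omega_1P$ sum to zero and vanish outside $u,v$. So they are $\phi^T$ at $u$ and $-\phi^T$ at $v$, for some $\phi$. The matrix $P^T\Omega_1P=(p_u-p_v)\phi^T$ is symmetric, so $\phi$ is a multiple of $p_u-p_v$.

Therefore $\omega|_{E_1}$ extends to a stress $\omega^1\in S(E_1+e)$. Then $\omega-\omega^1\in S(E_2+e)$, and one of these two stresses is nonzero on $e$. ∎

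### Proof of Theorem 5

Let $G$ be minimally $\mathcal R_d$-connected and let $e\in E$. Since $G$ is bridgeless, $G-e$ has no isolated vertices. So $E-e$ splits into nonempty sets $E_1,E_2$ with $S(E-e)=S(E_1)\oplus S(E_2)$.

Suppose $K(E-e)=K(E)$. By Lemma 10, after relabelling, $S(E)=S(E_1+e)\oplus S(E_2)$. This contradicts the $\mathcal R_d$-connectivity of $G$. ∎
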